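\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}

\title{Liouville quantum gravity and the Brownian map:\\ a short proof that the conformal structure is determined}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
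\maketitle

\begin{abstract}
Miller and Sheffield proved that the Brownian map, viewed as a metric measure space, a.s.\ determines the $\sqrt{8/3}$-Liouville quantum gravity (LQG) sphere from which it is built, and likewise for the Brownian disk, plane and half-plane. We give a short proof of this theorem. It uses the ergodic theorem for dilations about a Lebesgue typical point, standard bounds on LQG distances, and textbook facts about quasiconformal maps.

We show that, outside a single null set of fields, every isometry between two LQG metrics is a change of coordinates, possibly orientation reversing. This statement is local, does not involve the area measure, and holds for every $\gamma\in(0,2)$.
\end{abstract}

\tableofcontents

\parindent 0pt
\setlength{\parskip}{0.25cm plus1mm minus1mm}

\section{Introduction}

\subsection{Overview}

A $\gamma$-Liouville quantum gravity (LQG) surface is described by a variant $\fh$ of the Gaussian free field (GFF) on a Riemann surface. Two fields $\fh,\wt\fh$ describe the same quantum surface if there is a conformal map $f$ with
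\begin{equation}\label{eq:coord}
\fh=\wt\fh\circ f+Q\log|f'|,\qquad Q=\frac2\gamma+\frac\gamma2 .
\end{equation}
The field defines a metric and an area measure. If we keep these and discard the coordinates, we obtain a metric measure space (mm-space). For the $\sqrt{8/3}$-LQG sphere this space is the Brownian map. Miller and Sheffield \cite[Theorem~1.4]{MS3} showed that the discarded information can be recovered. The purpose of this paper is to give a simpler proof of their theorem.

The statement requires a convention about orientation. A quantum surface and its mirror image have the same law and the same mm-space. One must therefore either allow $f$ in \eqref{eq:coord} to be anticonformal, with $|f'|=|\partial_{\bar z}f|$, or supply the mm-space with its orientation. We prove both versions.

\subsection{Results from previous papers}

Let $\gamma=\sqrt{8/3}$ and let $\HH$ be the upper half-plane. Let $\CS=(\Sigma,\fh)$ be one of the following surfaces from \cite{DMS}:
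\begin{itemize}
\item the unit area quantum sphere, with $\Sigma=\CC\cup\{\infty\}$;
\item the $\sqrt{8/3}$-quantum cone, with $\Sigma=\CC$;
\item the unit boundary length quantum disk, with $\Sigma=\ol\HH\cup\{\infty\}$;
\item the weight-$2$ quantum wedge, with $\Sigma=\ol\HH$.
\end{itemize}
Write $\mu_\fh$ for its area measure, which has full support. The following result provides our setting. See \cite[Section~2.4]{GMS} for a summary, and also \cite{HM} for the topology at the boundary.

\begin{theorem}[\cite{MS1,MS2,GM17}]\label{thm:setting}
The field $\fh$ a.s.\ determines a boundedly compact length metric $d_\fh$ which induces the topology of $\Sigma$. Up to deterministic normalizing constants, $(\Sigma,d_\fh,\mu_\fh)$ has the law of the Brownian map, plane, disk or half-plane, respectively.
\end{theorem}

We know of three approaches to the converse. The original one \cite{MS3} resamples the surface in small filled metric balls and bounds the effect by the Efron--Stein inequality. It requires a conditional independence property of these balls, a removability theorem for unions of their boundaries, and an embedding which is stable under cutting and gluing.

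Gwynne, Miller and Sheffield \cite{GMS} recover the embedding by proving that random walk on the Poisson--Voronoi tessellation converges to Brownian motion. This was extended to all $\gamma$ by Ang, Falconet and Sun \cite{AFS}, and Gwynne and Sung \cite{GS} deduced that the metric alone suffices. A local version, for area-preserving isometries between arbitrarily coupled surfaces, appears in \cite[Section~12]{HWWM}.

The closest work to ours is that of Miller and Tian \cite{MT}, who obtain the result for the sphere from their study of quasisymmetric rigidity. They show that the map between two embeddings is quasiconformal, and then use its a.e.\ differentiability to show that it is conformal. Their proof uses quantitative near-independence estimates, both for metric bands in the Brownian plane and for the GFF. We follow the same two-step plan, which has its origin in Mostow's rigidity theorem. Our contribution is that both steps, and the recovery of the field, follow from Birkhoff's ergodic theorem. We do not recover the quasisymmetric rigidity of \cite{MT} or the random walk convergence of \cite{GMS}.

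\subsection{Main results of this paper}

The following is \cite[Theorem~1.4]{MS3}, with the meaning of ``determines'' written out.

\begin{theorem}\label{thm:main}
Let $\CS=(\Sigma,\fh)$ be any of the four surfaces above, let $X$ be the mm-space $(\Sigma,d_\fh,\mu_\fh)$, and let $\phi\colon\Sigma\to X$ be the identity map. Then $X$ a.s.\ determines $\CS$ and $\phi$ up to reflection, and $X$ together with its orientation a.s.\ determines $\CS$ and $\phi$.

More precisely, there is a field $\fh^*$ on $\Sigma$ which is a measurable function of $X$ such that the following a.s.\ holds. The mm-space of $\fh^*$ is isomorphic to $X$. For every isometry $\phi^*\colon(\Sigma,d_{\fh^*})\to X$, the map $f=(\phi^*)^{-1}\circ\phi$ is a conformal or anticonformal automorphism of $\Sigma$, and $\fh=\fh^*\circ f+Q\log|f'|$.
\end{theorem}

We deduce it from a local statement about the $\gamma$-LQG metric $D_h$ of a whole-plane GFF $h$. Here $\xi=\gamma/d_\gamma$, where $d_\gamma$ is the dimension of $\gamma$-LQG, so that $\xi=1/\sqrt6$ when $\gamma=\sqrt{8/3}$.

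\begin{theorem}\label{thm:rigid}
Let $\gamma\in(0,2)$. There is a set $\CG$ of distributions, which a.s.\ contains the whole-plane GFF, with the following property. Let $h,\wt h\in\CG$, let $f\colon U\to\wt U$ be a homeomorphism between domains in $\CC$, and let $g\colon U\to\R$ be continuous. Suppose that
\begin{equation}\label{eq:hyp}
\lim_{\substack{x,y\to z\\ x\ne y}}\frac{D_{\wt h}(f(x),f(y))}{D_h(x,y)}=e^{\xi g(z)}\qquad\text{for every } z\in U.
\end{equation}
Then $f$ is conformal or anticonformal, and $h+g=\wt h\circ f+Q\log|f'|$ on $U$.
\end{theorem}

\subsection{Proof strategy}

The set $\CG$ is defined by properties of one field at a time, so the joint law of two embeddings never has to be studied. We use two properties, both of which are averages over scales.

\begin{enumerate}
\item On average over $\log\epsilon$, the $D_h$-balls of radius $\epsilon$ centered on an $\epsilon$-net of a compact set $E$ have squared Euclidean diameters whose sum is at most a constant times the Lebesgue measure of $E$ (Lemma~\ref{lem:packing}).
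\item For Lebesgue a.e.\ $z$, on average over $\log r$, the quantity $\log D_h(z,z+ru)$ equals $\xi h_r(z)+\xi Q\log|ru|$ plus a constant, where $h_r(z)$ is the circle average (Lemma~\ref{lem:log}).
\end{enumerate}

An isometry $f$ takes nets to nets. The first property therefore gives fine covers for which the sum of squared diameters is bounded in both embeddings at once, and a length--area argument shows that $f$ is quasiconformal. At a typical point of differentiability, the second property shows that $h_r(z)-\wt h_r(f(z))$ has average $Q\log|\nabla f(z)u|$ for every unit vector $u$. The former does not depend on $u$, so $\nabla f(z)$ is a similarity. The same identity is then the formula \eqref{eq:coord}.

Length--area arguments for covers are classical; see for example \cite{Can,HK}. Squared diameters of cells are also the key quantity in \cite{GMS}. Recovering the field from logarithms of small distances is analogous to the way in which Berestycki, Sheffield and Sun \cite{BSS} recover it from the measure. We do not use the main theorems of these papers.

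\subsection{Outline}

Section~\ref{sec:prelim} lists the facts that we quote. Section~\ref{sec:proof} proves Theorems~\ref{thm:rigid} and~\ref{thm:main}. Appendix~\ref{app:qc} contains the length--area argument, which is deterministic.

\section{Preliminaries}\label{sec:prelim}

\subsection{Metric measure spaces}\label{sec:mm}

We write $B(z,r)$, $\diam$ and $|\cdot|$ for open Euclidean balls, Euclidean diameter and Lebesgue measure, and we set $\D=B(0,1)$. For a metric $D$ we write $B_D(x,\epsilon)$ for open balls and $\diam_D$ for diameter. A set is \emph{$\delta$-separated} if its distinct points are at distance greater than $\delta$. The internal metric $D(x,y;V)$ is the infimum of the $D$-lengths of paths from $x$ to $y$ in $V$.

As in \cite{MS3}, mm-spaces carry the Borel $\sigma$-algebra of the Gromov-weak topology. The non-compact spaces are rooted at $0$ and are encoded by their balls about the root. We need two facts about this convention. First, equality of two random mm-spaces is a measurable event. Second, if two boundedly compact spaces with measures of full support are equal as mm-spaces, then there is a measure-preserving isometry between them which respects any marked points. (In the non-compact case, take a subsequential limit of isometries between balls.)

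\subsection{The LQG metric}

Fix $\gamma\in(0,2)$, so that $Q>2$. Let $h$ be a whole-plane GFF with covariance kernel $-\log|x-y|$. Let $h_r(z)$ be the continuous version of its average on $\partial B(z,r)$, and normalize $h$ by $h_1(0)=0$. Almost surely $h_r\to h$ as distributions when $r\to0$. For fixed $z\in\CC$ and $u\in\CC\setminus\{0\}$, the field $h(z+u\,\cdot)-h_{|u|}(z)$ has the same law as $h$.

The metric $D_h$ is a measurable function of $h$ with the following properties.
\begin{itemize}
\item[(M1)] It is a.s.\ a length metric on $\CC$ which induces the Euclidean topology.
\item[(M2)] For each open set $V$, the metric $D_h(\cdot,\cdot;V)$ is a.s.\ determined by $h|_V$.
\item[(M3)] Almost surely, for each continuous function $g$, the metric $D_{h+g}$ is obtained by weighting $D_h$-length by $e^{\xi g}$.
\item[(M4)] For fixed $z$ and $u\neq0$, a.s.\ $D_h(z+u\,\cdot,z+u\,\cdot)=D_{h(z+u\,\cdot)+Q\log|u|}$.
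\end{itemize}
For the metric of \cite{MS1,MS2} these properties come from the construction, and are checked in \cite[Section~2.4]{GMS}. For general $\gamma$, see \cite[Theorem~1.2 and Corollary~1.3]{GM21}. We quote the following consequences of (M1)--(M4).

\begin{proposition}[{\cite[Theorems~1.7--1.9]{DFGPS}}]\label{prop:est}
\hfill
\begin{itemize}
\item[(a)] For $0<\chi<\xi(Q-2)$, a.s.\ the ratio $D_h(x,y)/|x-y|^\chi$ is bounded on bounded sets.
\item[(b)] If $V$ is open and $K\subset V$ is compact and connected, then $\sup_{x,y\in K}D_h(x,y;V)$ has a finite $p$th moment for $0<p<4d_\gamma/\gamma^2=4/(\gamma\xi)$.
\item[(c)] If $K_1,K_2$ are disjoint compact connected sets, neither of which is a point, then $D_h(K_1,K_2)$ has finite moments of all positive and negative orders.
\end{itemize}
\end{proposition}

\subsection{Quantum surfaces}\label{sec:surfaces}

Let $U=\CC\setminus\{0\}$ for the sphere and the cone, and let $U=\HH$ for the disk and the wedge. We use the embeddings of \cite[Section~4]{DMS}, with the marked points at $0$ and $\infty$. The field $\fh$ can be coupled with a field $h$, whose law is absolutely continuous with respect to that of the whole-plane GFF, so that a.s.
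\begin{equation}\label{eq:decomp}
\fh=h+g\quad\text{on }U,\qquad\text{with } g\colon U\to\R\text{ continuous.}
\end{equation}
Indeed, the cone, the wedge, and the infinite measures on spheres and disks are defined by replacing the radial part of a whole-plane or free boundary GFF by another continuous function of $|z|\in(0,\infty)$. On $\HH$, each of these two GFFs is a zero boundary GFF plus a harmonic function, so they can be coupled to differ by a harmonic function. The unit sphere and disk are obtained by conditioning the area or boundary length to be at least $1$, which is an event of finite positive measure, and then adding a random constant to the field.

By (M2) and (M3), the $d_\fh$-length of a path in $U$ is its $D_h$-length weighted by $e^{\xi g}$; see \cite[Section~2.4]{GMS} and \cite[Remark~1.5]{GM21}. If $x,y$ are close enough to $z\in U$, then nearly shortest paths between them, for either metric, stay in any given neighborhood of $z$. Hence a.s.
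\begin{equation}\label{eq:ratio}
\lim_{\substack{x,y\to z\\x\neq y}}\frac{d_\fh(x,y)}{D_h(x,y)}=e^{\xi g(z)}\qquad\text{for every }z\in U.
\end{equation}
Finally, $\fh$ a.s.\ belongs to the Sobolev space $H^{-1}_{\rm loc}$ in every interior chart of $\Sigma$. This holds because it holds for the GFF, and the radial part grows at most logarithmically at the marked points.

\subsection{Quasiconformal maps}\label{sec:qc}

We use the following facts from \cite[Sections~3.3 and~3.7]{AIM}. A homeomorphism $f\in W^{1,1}_{\rm loc}$ between planar domains is differentiable a.e.\ (the Gehring--Lehto theorem). We view its derivative $\nabla f(z)$ as a real-linear map. The Jacobian $J_f$ is locally integrable and does not change sign. The map $f$ is \emph{quasiconformal} if, in addition, $\|\nabla f\|^2\le K|J_f|$ a.e.\ for some constant $K$; we allow either orientation. In that case $J_f\ne0$ a.e., and preimages of Lebesgue null sets are null. If $\nabla f$ is a.e.\ a similarity, then $f$ is conformal or anticonformal by Weyl's lemma.

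The next criterion is proved in Appendix~\ref{app:qc}.

\begin{proposition}\label{prop:qc}
Let $f\colon U\to\wt U$ be a homeomorphism between planar domains and let $K<\infty$. Suppose that each compact $E\subset U$ has finite covers $\mathcal C_1,\mathcal C_2,\ldots$ by compact subsets of $E$ such that $\max_{C\in\mathcal C_j}\diam f(C)\to0$ and
\begin{equation}\label{eq:cover}
\limsup_{j\to\infty}\sum_{C\in\mathcal C_j}\diam (C)\,\diam (f(C))\le K\,|E|^{1/2}|f(E)|^{1/2}.
\end{equation}
Then $f$ is quasiconformal.
\end{proposition}

\section{Isometries are changes of coordinates}\label{sec:proof}

In Section~\ref{sec:avg} we define $\CG$ and establish the two properties of its elements. In Section~\ref{sec:rigid} we use them to compare two fields.

\subsection{Averages over scales}\label{sec:avg}

For $z\in\CC$, $k\in\N$ and $r=2^{-k}$, define the rescaled metric
\begin{equation}\label{eq:zoom}
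D_h^{z,k}(u,v)=r^{-\xi Q}e^{-\xi h_r(z)}D_h(z+ru,z+rv).
\end{equation}
It depends continuously on $z$. By (M3) and (M4), for fixed $z$ it is a.s.\ the metric of the field $h(z+r\,\cdot)-h_r(z)$. Let $F$ be a real function on continuous metrics which is Borel for the local uniform topology. We set
\[
A_NF(z)=\frac1N\sum_{k=1}^NF(D_h^{z,k}),\qquad M_hF(z)=\sup_{N\geq 1}\frac1N\sum_{k=1}^N|F(D_h^{z,k})|.
\]

\begin{lemma}\label{lem:ergodic}
Suppose that $F(D_h)\in L^p$ for some $p>1$. Then a.s.\ $A_NF(z)\to\E[F(D_h)]$ for Lebesgue a.e.\ $z$, and $M_hF$ is locally integrable.
\end{lemma}

\begin{proof}
The map $\theta h=h(\cdot/2)-h_{1/2}(0)$ preserves the law of $h$. If $\psi_1,\psi_2$ are test functions with integral zero, then
\[
\operatorname{cov}\big((h,\psi_1),(\theta^kh,\psi_2)\big)=-\iint\log|x-2^{-k}y|\,\psi_1(x)\psi_2(y)\,dx\,dy\longrightarrow0,
\]
because the logarithmic potential of $\psi_1$ is continuous at $0$. These pairings are jointly Gaussian and determine $h$, so $\theta$ is mixing. For each fixed $z$, the sequence $(D_h^{z,k})_k$ has the law of $(D_{\theta^kh})_k$. Birkhoff's theorem gives $A_NF(z)\to\E[F(D_h)]$ a.s. The $L^p$ maximal ergodic inequality \cite[Chapter~10]{Kal} gives $\E[M_hF(z)]\le\frac p{p-1}\|F(D_h)\|_p$. Both claims now follow from Fubini's theorem.
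\end{proof}

We apply this to two countable families of functions. For the first, let
\[
a(D)=D\big(\partial B(0,\tfrac14),\partial B(0,\tfrac12)\big),\qquad b(D)=\diam_D B(0,3).
\]
For $L\in\N$, let $n_L(D)$ be the largest cardinality of a subset of $B(0,\frac14)$ which is $a(D)/L$-separated for $D$, and put
\[
F_L(D)=n_L(D)\log\frac{b(D)}{a(D)}\ \ge 0 .
\]
Neither $n_L$ nor $b/a$ changes when $D$ is multiplied by a constant. For the second family, let $\CB$ be the set of closed disks in $\CC\setminus\{0\}$ with rational center and radius. For $B\in\CB$ put
\[
G_B^-(D)=\min_{u\in B}\log D(0,u),\qquad G_B^+(D)=\max_{u\in B}\log D(0,u).
\]

\begin{lemma}\label{lem:moment}
Each of $F_L(D_h)$ and $G_B^\pm(D_h)$ belongs to $L^p$ for some $p>1$.
\end{lemma}

\begin{proof}
For $u\in B$, the distance $D_h(0,u)$ is at least the distance across a fixed small annulus about $0$, and at most the diameter of a fixed large disk. By Proposition~\ref{prop:est}(b) and (c), $G_B^\pm(D_h)$ has all positive moments. So do $\log(b/a)$ and $1/a$, where $a=a(D_h)$ and $b=b(D_h)$.

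To bound $n_L$, start with the square $S_0=[-\frac14,\frac14]^2$, and repeatedly divide into four any square of $D_h$-diameter greater than $a/L$. The procedure terminates because $D_h$ is continuous. Each division increases the number of squares by three, and each final square contains at most one point of an $a/L$-separated set. Therefore
\[
n_L(D_h)\le1+3(L/a)^{2/\xi}Z,\qquad\text{where}\quad Z=\sum_S(\diam_{D_h}S)^{2/\xi}
\]
and the sum is over $S_0$ and all of its closed dyadic subsquares. By H\"older's inequality, it suffices to show that $Z\in L^p$ for some $p>1$. Fix $p\in(1,Q-1)$, and note that $p<2/\gamma$.

Suppose that $S$ has center $z$ and side length $r$. Then $\ol{B(z,r)}\subset\D$. For $\rho$ of total mass zero, the covariance of $h_r(z)=h_r(z)-h_1(0)$ with $(h,\rho)$ is the integral against $\rho$ of
\[
x\mapsto\log\max(|x|,1)-\log\max(|x-z|,r).
\]
This function equals $\log(1/r)$ on $\ol{B(z,r)}$ and has mean zero on $\partial\D$. Thus $h_r(z)$ is a centered Gaussian with variance $\log(1/r)$, and it is independent of $h'|_\D$, where $h'=h(z+r\,\cdot)-h_r(z)$. By (M3) and (M4),
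\[
(\diam_{D_h}S)^{2/\xi}\le r^{2Q}e^{2h_r(z)}\,\Delta^{2/\xi},\qquad\text{where}\quad \Delta=\sup_{x,y\in[-1/2,1/2]^2}D_{h'}(x,y;\D).
\]
The law of $\Delta$ does not depend on $S$, and $\Delta$ is independent of $h_r(z)$ by (M2). Since $p<2/\gamma$, Proposition~\ref{prop:est}(b) gives $\Delta^{2/\xi}\in L^p$. Also $\|e^{2h_r(z)}\|_p=r^{-2p}$. There are fewer than $4^j$ squares of side length $2^{-j}$, so
\[
\|Z\|_p\le\|\Delta^{2/\xi}\|_p\sum_{j\ge1}4^j\,2^{-j(2Q-2p)}<\infty .\qedhere
\]
\end{proof}

We now define $\CG$ to be the set of fields $h$ such that:
\begin{itemize}
\item $D_h$ has the properties in (M1) and Proposition~\ref{prop:est}(a);
\item the functions $h_{2^{-k}}$ are continuous and converge to $h$ as distributions;
\item the conclusions of Lemma~\ref{lem:ergodic} hold for every $F_L$ and every $G_B^\pm$.
\end{itemize}
The whole-plane GFF a.s.\ belongs to $\CG$. From here on, $\E[F]$ denotes the mean of $F(D_h)$ under the law of the GFF.

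For a compact set $E\subset\CC$, let
\[
W_{h,L}(E,\epsilon)=\sup_P\sum_{x\in P}\big(\diam B_{D_h}(x,\epsilon)\big)^2,
\]
where $P$ ranges over the subsets of $E$ which are $\epsilon/L$-separated for $D_h$. This is a lower semicontinuous, hence measurable, function of $\epsilon$.

\begin{lemma}\label{lem:packing}
For each $L\in\N$ there is $K_L<\infty$ such that, for all $h\in\CG$ and all compact $E\subset\CC$,
\[
\limsup_{T\to\infty}\frac1T\int_T^{2T}W_{h,L}(E,e^{-t})\,dt\le K_L|E| .
\]
\end{lemma}

\begin{proof}
Write $D=D_h$. For $r=2^{-k}$ set
\begin{gather*}
m_k(x)=D(x,\partial B(x,r)),\\
a_k(z)=D\big(\partial B(z,\tfrac r4),\partial B(z,\tfrac r2)\big),\qquad b_k(z)=\diam_DB(z,3r).
\end{gather*}
Let $V\supset E$ be bounded and open. Choose $k_0\in\N$ so that $B(x,2^{-k_0})\subset V$ for all $x\in E$, and suppose that $0<\epsilon\le\min_Em_{k_0}$. For $x\in E$, let $k(x)$ be the least $k>k_0$ with $m_k(x)<\epsilon$.

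Let $k=k(x)$ and $r=2^{-k}$. Since $D$ is a length metric and $m_{k-1}(x)\ge\epsilon$, we have $B_D(x,\epsilon)\subset B(x,2r)$. Hence
\begin{equation}\label{eq:oneball}
\big(\diam B_D(x,\epsilon)\big)^2\le16r^2\le100\,|B(x,\tfrac r4)| .
\end{equation}
If $z\in B(x,r/4)$, then every path from $x$ to $\partial B(x,r)$ meets both $\partial B(z,r/4)$ and $\partial B(z,r/2)$. Also $\ol{B(x,2r)}\subset B(z,3r)$. Consequently
\[
a_k(z)\le m_k(x)<\epsilon\le m_{k-1}(x)\le b_k(z).
\]

Now let $P\subset E$ be $\epsilon/L$-separated, and fix $z$ and $k$. Consider the points $x\in P$ with $k(x)=k$ and $|x-z|<2^{-k}/4$. There are none unless $a_k(z)<\epsilon\le b_k(z)$. In that case they are $a_k(z)/L$-separated, so there are at most $n_L(D_h^{z,k})$ of them. Summing \eqref{eq:oneball} over $P$, and writing each area as an integral over $z$, we get
\begin{equation}\label{eq:W}
W_{h,L}(E,\epsilon)\le100\int_V\sum_{k\ge1}n_L(D_h^{z,k})\,\one\{a_k(z)<\epsilon\le b_k(z)\}\,dz .
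\end{equation}

By Proposition~\ref{prop:est}(a), $\sup_Vb_k=O(e^{-\beta k})$ for some $\beta>0$ which depends only on $\gamma$. So if $T$ is large and $\epsilon=e^{-t}$ with $t\in[T,2T]$, then only the terms with $k\le N=\lceil3T/\beta\rceil$ contribute to \eqref{eq:W}. The integral of the $k$th indicator with respect to $t$ is at most $\log(b_k(z)/a_k(z))$. Therefore
\[
\frac1T\int_T^{2T}W_{h,L}(E,e^{-t})\,dt\le\frac{100N}T\int_VA_NF_L(z)\,dz .
\]
By dominated convergence, the right side tends to $K_L|V|$ with $K_L=300\,\E[F_L]/\beta$. Now let $V$ decrease to $E$.
\end{proof}

Call $z$ \emph{typical} for $h$ if $A_NG_B^\pm(z)\to\E[G_B^\pm]$ for all $B\in\CB$ and both signs. If $h\in\CG$, then Lebesgue a.e.\ point is typical.

\begin{lemma}\label{lem:log}
There is a constant $c$, depending only on $\gamma$, with the following property. If $z$ is typical for $h\in\CG$, and $u_k\to u$ in $\CC\setminus\{0\}$, then
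\[
\lim_{N\to\infty}\frac1N\sum_{k=1}^N\log D_h^{z,k}(0,u_k)=\xi Q\log|u|+c .
\]
\end{lemma}

\begin{proof}
Let $B\in\CB$ contain $u$ in its interior. Then $u_k\in B$ for all large $k$, so every limit point of the averages lies between $\E[G_B^-]$ and $\E[G_B^+]$. As $B$ shrinks to $u$, both bounds tend to $\E[\log D_{h'}(0,u)]$ by dominated convergence, where $h'$ is a whole-plane GFF. By (M3) and (M4),
\[
\log D_{h'}(0,u)=\xi Q\log|u|+\xi h'_{|u|}(0)+\log D_{h''}(0,1),
\]
where $h''=h'(u\,\cdot)-h'_{|u|}(0)$ has the same law as $h'$. The middle term has mean zero, so we may take $c=\E[\log D_{h'}(0,1)]$.
\end{proof}

\subsection{The rigidity argument}\label{sec:rigid}

\begin{lemma}\label{lem:qc}
Let $h,\wt h\in\CG$, and let $f\colon U\to\wt U$ be a homeomorphism between domains which is bi-Lipschitz from $D_h$ to $D_{\wt h}$. Then $f$ is quasiconformal.
\end{lemma}

\begin{proof}
Let $\lambda\in\N$ be a bi-Lipschitz constant, let $L=2\lambda^2$, and let $E\subset U$ be compact. Put
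\[
R(\epsilon)=W_{h,L}(E,\epsilon)^{1/2}\,W_{\wt h,L}(f(E),\epsilon)^{1/2}.
\]
Lemma~\ref{lem:packing} and the Cauchy--Schwarz inequality give
\[
\limsup_{T\to\infty}\frac1T\int_T^{2T}R(e^{-t})\,dt\le K_L|E|^{1/2}|f(E)|^{1/2}.
\]
We can therefore choose $\epsilon_j\to0$ so that $\limsup_jR(\epsilon_j)$ satisfies the same bound.

Let $P_j$ be a maximal subset of $E$ which is $\epsilon_j/(2\lambda)$-separated for $D_h$. It is finite, and the compact sets
\[
C_x=\{y\in E: D_h(x,y)\le\epsilon_j/(2\lambda)\},\qquad x\in P_j,
\]
cover $E$. By uniform continuity, $\max_x\diam f(C_x)\to0$ as $j\to\infty$. The sets $P_j$ and $f(P_j)$ are $\epsilon_j/L$-separated for $D_h$ and $D_{\wt h}$, respectively. Moreover, $C_x\subset B_{D_h}(x,\epsilon_j)$ and $f(C_x)\subset B_{D_{\wt h}}(f(x),\epsilon_j)$. By Cauchy--Schwarz again,
\[
\sum_{x\in P_j}\diam (C_x)\,\diam (f(C_x))\le R(\epsilon_j).
\]
Thus Proposition~\ref{prop:qc} applies with $K=K_L$.
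\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The ratio in \eqref{eq:hyp} extends to a positive continuous function on $U\times U$. Hence $f$ is bi-Lipschitz on each relatively compact subdomain of $U$, and is quasiconformal there by Lemma~\ref{lem:qc}. By Section~\ref{sec:qc}, Lebesgue a.e.\ $z\in U$ has the following three properties: $f$ is differentiable at $z$ with invertible derivative, $z$ is typical for $h$, and $f(z)$ is typical for $\wt h$.

Fix such a $z$ and a unit vector $u$. For $k$ at least some $k_0$ we can define
\[
u_k=2^k\big(f(z+2^{-k}u)-f(z)\big),
\]
and $u_k\to\nabla f(z)u\ne0$. Apply \eqref{eq:hyp} to the points $z$ and $z+2^{-k}u$, substitute \eqref{eq:zoom}, and take logarithms. This gives
\begin{equation}\label{eq:key}
\xi\big(h_{2^{-k}}(z)+g(z)-\wt h_{2^{-k}}(f(z))\big)=\log D_{\wt h}^{f(z),k}(0,u_k)-\log D_h^{z,k}(0,u)+o(1)
\end{equation}
as $k\to\infty$. We average over $k$ and apply Lemma~\ref{lem:log} to both fields to obtain
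\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\frac1N\sum_{k=k_0}^N\big(h_{2^{-k}}(z)+g(z)-\wt h_{2^{-k}}(f(z))\big)=Q\log|\nabla f(z)u| .
\end{equation}
The left side does not depend on $u$. Thus $\nabla f(z)$ is a similarity for a.e.\ $z$, and so $f$ is conformal or anticonformal. The right side of \eqref{eq:limit} is then $Q\log|f'(z)|$.

Since $f$ is a diffeomorphism, the averages in \eqref{eq:limit} converge locally as distributions to $h+g-\wt h\circ f$. It remains to check that \eqref{eq:limit} holds in $L^1(E)$ for each compact $E\subset U$. Take $u=1$. The error in \eqref{eq:key} and the convergence of $u_k$ are uniform over $z\in E$. So we can choose $k_0$ such that finitely many disks of $\CB$ contain $1$ and all of the $u_k$ with $k\ge k_0$ and $z\in E$. By \eqref{eq:key}, the averages are then dominated on $E$ by a constant plus a finite linear combination of the functions $M_hG_B^\pm$ and $(M_{\wt h}G_B^\pm)\circ f$. These are integrable on $E$, so dominated convergence applies.
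\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\omega=(\fh,h,g)$ be as in Section~\ref{sec:surfaces}. It takes values in a standard Borel space. Let $\Omega_0$ be a Borel set of probability one on which $h\in\CG$ and the a.s.\ properties in Theorem~\ref{thm:setting} and Section~\ref{sec:surfaces} hold.

Suppose that $(\fh,h,g)$ and $(\fh^*,h^*,g^*)$ belong to $\Omega_0$, and that $f\colon(\Sigma,d_\fh)\to(\Sigma,d_{\fh^*})$ is any surjective isometry. Then $f$ is a homeomorphism of $\Sigma$. Let $U'=U\cap f^{-1}(U)$. For the disk and the wedge, $U'=\HH$ by invariance of domain. For the sphere and the cone, $U'$ is the complement of a finite set. By \eqref{eq:ratio}, the hypothesis \eqref{eq:hyp} holds on $U'$ for the fields $h,h^*$ and the function $g-g^*\circ f$. By Theorem~\ref{thm:rigid} and \eqref{eq:decomp}, $f$ is conformal or anticonformal on $U'$, and
\begin{equation}\label{eq:final}
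\fh=\fh^*\circ f+Q\log|f'|
\end{equation}
there. Since $f$ is a homeomorphism, the finitely many omitted interior points are removable singularities. In a chart about such a point, the two sides of \eqref{eq:final} differ by an element of $H^{-1}$ which is supported at the point. Its Fourier transform is a polynomial which is square integrable against $(1+|\zeta|^2)^{-1}d\zeta$ on $\R^2$, so it vanishes. Hence $f$ is a conformal or anticonformal automorphism of $\Sigma$, and \eqref{eq:final} holds throughout the interior of $\Sigma$.

It remains to choose $\fh^*$ as a function of $X$. Represent the regular conditional law of $\omega$ given $X$ as the law of $\Psi(X,\tau)$, where $\Psi$ is jointly measurable and $\tau$ is an independent uniform variable on $[0,1]$; see \cite[Lemma~3.22]{Kal}. Then $(X,\Psi(X,\tau))$ has the same law as $(X,\omega)$. So a.s.\ $\Psi(X,\tau)$ belongs to $\Omega_0$ and has mm-space $X$. By Fubini's theorem, the same is true of $\Psi(X,t)$ for some deterministic $t$. Let $\fh^*$ be the first component of $\Psi(X,t)$. An isomorphism $\phi^*$ from its mm-space to $X$ exists by Section~\ref{sec:mm}, and the previous paragraph applies to $f=(\phi^*)^{-1}\circ\phi$ for every isometry $\phi^*$.

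Thus $(\fh^*,\phi^*)$ agrees with $(\fh,\phi)$ up to a conformal or anticonformal change of coordinates. Suppose finally that the orientation of $X$ is given. If $\phi^*$ reverses orientation, compose both $\phi^*$ and $\fh^*$ with the reflection $z\mapsto-\bar z$. The change of coordinates then preserves orientation, so it is conformal.
\end{proof}

\appendix

\section{A length--area criterion}\label{app:qc}

The following proof is a variant of the standard proof that quasiconformal maps are absolutely continuous on lines. We write $\mathcal H^1$ for one-dimensional Hausdorff measure, and recall that the length of a simple arc is its $\mathcal H^1$-measure.

\begin{proof}[Proof of Proposition~\ref{prop:qc}]
Let $V$ be an open set with compact closure in $U$. Let $\psi$ be a real test function with $|\psi|\le1$ and support $E\subset V$, and let $\mathcal C_j$ be the given covers of $E$. For $y\in\R$, let $\ell_y=\R+iy$.

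The set $\ell_y\cap\{\psi\ne0\}$ is a disjoint union of open intervals $I$. The function $\psi$ vanishes at their endpoints, and $\partial_1\psi=0$ a.e.\ on the rest of $\ell_y$. Integration by parts bounds $|\int_If\,\partial_1\psi|$ by the length of $f(I)$. The arcs $f(I)$ are simple and disjoint, so
\[
\Big|\int_{\ell_y}f\,\partial_1\psi\Big|\le\mathcal H^1\big(f(E\cap\ell_y)\big)\le\liminf_{j\to\infty}\sum_{C\in\mathcal C_j}\diam (f(C))\,\one\{C\cap\ell_y\ne\emptyset\}.
\]
The set of $y$ for which $\ell_y$ meets $C$ has measure at most $\diam (C)$. We integrate over $y$ and use Fatou's lemma and \eqref{eq:cover} to get
\[
\Big|\int_Uf\,\partial_1\psi\Big|\le K|V|^{1/2}|f(V)|^{1/2}.
\]
The same bound holds for $\partial_2\psi$. Hence each of the four entries of the distributional derivative of $f$ is a signed Radon measure $\nu$, whose total variation satisfies
\begin{equation}\label{eq:tv}
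|\nu|(V)\le K|V|^{1/2}|f(V)|^{1/2}
\end{equation}
for all such $V$. A compact null set has neighborhoods $V$ with $|V|\to0$ and $|f(V)|$ bounded, so $\nu$ is absolutely continuous. Thus $f\in W^{1,1}_{\rm loc}$, and $f$ is differentiable a.e.

If $f$ is differentiable at $z$, then $f(B(z,r))$ lies within distance $o(r)$ of a possibly degenerate ellipse of area $|J_f(z)|\pi r^2$. Therefore $|f(B(z,r))|\le(|J_f(z)|+o(1))\pi r^2$. Take $V=B(z,r)$ in \eqref{eq:tv}, divide by $\pi r^2$, and let $r\to0$. By the Lebesgue differentiation theorem, each entry of $\nabla f$ is a.e.\ at most $K|J_f|^{1/2}$ in absolute value. So $\|\nabla f\|^2\le4K^2|J_f|$ a.e., and $f$ is quasiconformal.
\end{proof}

\end{document}
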